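# Erasing phantom facets: $\mathfrak{gl}_N$-foams and $\mathfrak{sl}_N$-foams in every rank and every oriented 3-manifold

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The facets of a $\mathfrak{gl}_N$-foam carry labels $1,\dots,N$, and those labelled $N$ are called *phantom*. Ehrig, Stroppel and Tubbenhauer [1] proved that for $N=2$, over a field and in a disc, phantom facets can be traded for signs. Their web algebra is isomorphic to a signed arc algebra, and the 2-categories of bimodules are equivalent.

The best further results known to me are these.

* For $N=2$ in the plane, [2] adds parameters and gives an explicit isomorphism with Khovanov's arc algebra. Beliakova, Hogancamp, Putyra and Wehrli [3] give an explicit equivalence between the bicategories of $\mathfrak{gl}_2$-foams and Bar-Natan cobordisms, including the equivariant case.
* For $N=3$ in the plane, Lauda, Queffelec and Rose [4] compare foams with phantom facets to Khovanov's $\mathfrak{sl}_3$-foams.
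* For $N=2$ on general surfaces, Queffelec and Wedrich [5] relate foams to Bar-Natan cobordisms over $\mathbb Z/2$.
* For $N\ge4$, Grlj, Khovanov, Wu and Zhang [6, §2] note that it is unclear how to adapt the Robert–Wagner evaluation from $\mathfrak{gl}_N$ to $\mathfrak{sl}_N$.

This paper proves the following new results.

1. Phantom facets can be erased **for every $N$, in every compact oriented 3-manifold**, integrally and equivariantly. The sign is given by a closed formula. In general the phantom-free relations are twisted by explicit signs along a surface (Theorem A).
2. The twist can be removed if the class of the foam is divisible by $N$, and always if $N$ is odd. For odd $N$ this gives an evaluation of $\mathfrak{sl}_N$-foams without auxiliary data (Theorem B).
3. The isomorphism of web algebras and bimodules therefore holds for every $N$, and the equivalence of foam categories extends to surfaces of any genus (Theorem C).
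4. For $N=2$ on surfaces with boundary, the divisibility condition is necessary. This determines exactly where the planar comparison with Bar-Natan's category extends (Theorem D).

The main new idea is that the Robert–Wagner sign, which is defined by counting circles, is the Euler integral of a local quantity.

## 2. Definitions

We work in the PL category. Fix $N\ge2$ and put $R=\mathbb Z[X_1,\dots,X_N]^{S_N}$. Modules are over $R$, and our isomorphisms may be tensored with any commutative $R$-algebra. Let $M$ be a compact connected oriented 3-manifold.

A function is *constructible* if it is constant on the open simplices of some triangulation. Its Euler integral [14] is $\int f=\sum_\sigma(-1)^{\dim\sigma}f(\sigma)$, which is independent of the triangulation. We often use two facts:

* a compact 3-manifold $Y$ has $\chi(Y)=\chi(\partial Y)/2$;
* for a compact orientable surface, $\chi$ is congruent mod 2 to the number of boundary circles.

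### Foams

Foams are polyhedra in $M$ that are locally a plane, three half-planes meeting along a *seam*, or the cone on the 1-skeleton of a tetrahedron (a *vertex*). A point is adjacent to at most four local regions, and any two of them share a facet. Near $\partial M$, a foam is the product of its boundary *web* with a fixed collar.

In a **$\mathfrak{gl}_N$-foam**, the facets are cooriented and labelled by $1,\dots,N$, and the signed sum of labels around each seam is zero.

In an **$\mathfrak{sl}_N$-foam**, each locally cooriented facet has a nonzero label in $\mathbb Z/N$. Reversing the coorientation negates the label, and the sum around each seam is zero. For example, an $\mathfrak{sl}_2$-foam is an unoriented surface. (Some authors use this name for what we call $\mathfrak{gl}_N$-foams.)

Finitely many points on facets with label $a\in\{1,\dots,N-1\}$ may be decorated by elements of $\mathbb Z[X_1,\dots,X_N]^{S_a\times S_{N-a}}$. On an $\mathfrak{sl}_N$-foam, reversing the local coorientation swaps the two groups of variables.

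Erasing the phantom facets of a $\mathfrak{gl}_N$-foam $F$ gives an $\mathfrak{sl}_N$-foam $\bar F$. We call $F$ a *lift* of $\bar F$.

### Heights, shadings and classes

Let $E\to M$ be a principal $\mathbb Z$-bundle. A **height** on $F$ is a locally constant section $h$ of $E$ over $M\setminus F$ that increases by $a$ across each facet labelled $a$. The heights adjacent to a point $x$ are distinct and differ by at most $N$. Write $h^+(x)$ and $h^-(x)$ for the largest and the smallest.

A **shading** of an $\mathfrak{sl}_N$-foam is the analogous section $b$ of $E/N$. A height $h$ on $F$ induces the shading $h\bmod N$ of $\bar F$.

Every foam or web has a height in some bundle, and the pair $(E,h)$ is unique up to unique isomorphism. Fix a web $W\subset\partial M$ with its pair $(E_W,h_W)$. The **class** $\alpha$ of a foam bounded by $W$ is the isomorphism class of $E$ as an extension of $E_W$. It records the homology class of the weighted 2-chain $F$. Classes of $\mathfrak{sl}_N$-foams are defined in the same way with $\mathbb Z/N$. Heights and shadings in $M$ are always required to extend those given on $\partial M$.

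If a shading $b$ of $S$ is $\mathbb Z/N$-valued, represent its values by $0,\dots,N-1$. This is the height of a lift $S^\circ$ with no phantom facets.

### Evaluation

A colouring $c$ of a closed foam $F\subset S^3$ gives each facet labelled $a$ an $a$-element subset of $\{1,\dots,N\}$. At each seam, one subset must be the disjoint union of the other two.

The facets containing $j$ form a closed surface $F_j$. Those containing exactly one of $i,j$ form a closed surface $F_{ij}$. The circles $F_i\cap F_j\cap F_{ij}$ have signs, recalled in §4, and $\theta^+_{ij}$ counts the positive ones. Let $P(F,c)$ be the product of the decorations, each evaluated on the variables of its facet's subset and of the complement. Put
$$
\langle F\rangle=\sum_c\frac{(-1)^{s(F,c)}P(F,c)}{\prod_{i<j}(X_i-X_j)^{\chi(F_{ij})/2}},\qquad
s(F,c)=\sum_j(j-1+\nu)\frac{\chi(F_j)}2+\sum_{i<j}\theta^+_{ij}.
$$
For $\nu=1$ this is the evaluation of Robert and Wagner [7], who prove that it lies in $R$.

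The choice of $\nu\in\{0,1\}$ is only a normalisation, because $\sum_j\chi(F_j)=m(F):=\int(h^+-h^-)$ is independent of $c$ (compare [15]). The rescaling $F\mapsto(-1)^{\lfloor m(F)/2\rfloor}F$ identifies the skein modules defined below for the two choices. For $N=2$ we take $\nu=0$, which is Blanchet's normalisation [8]. For odd $N$ we take $\nu\equiv(N-1)/2 \pmod 2$. Otherwise either value will do. Set
$$t(g)=\binom g2+\nu g .$$

### Skein modules

A linear combination $\sum a_iF_i$ of foams with a common boundary in a ball $B\subset S^3$ is **negligible** if $\sum a_i\langle F_i\cup G\rangle=0$ for every foam $G$ with that boundary in the complementary ball.

The module $\mathrm{Fo}(M;W)$ is spanned by the foams bounded by $W$. We impose $\sum a_iF_i=0$ whenever the $F_i$ agree outside the interior of a ball $B\subset\operatorname{int}M$, are transverse to $\partial B$, and $\sum a_i(F_i\cap B)$ is negligible. Isotopic foams are equal in this module, since an isotopy can be replaced by finitely many moves supported in balls.

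For $N=2$, Blanchet's relations generate all negligible combinations, by the cup foam bases of [1, 3]. So we recover the foam spaces of [1, 3, 5].

Relations preserve classes, so $\mathrm{Fo}(M;W)=\bigoplus_\alpha\mathrm{Fo}(M;W)_\alpha$. Let $E$ represent $\alpha$, and let $\mathrm{Fo}(M,E)$ be spanned by pairs $(F,h)$ with the same relations. A height on the boundary of a ball extends uniquely over the ball. Hence:

* if $\partial M\neq\emptyset$, then $\mathrm{Fo}(M;W)_\alpha=\mathrm{Fo}(M,E)$;
* if $M$ is closed, then $\mathrm{Fo}(M;\emptyset)_\alpha$ is the quotient of $\mathrm{Fo}(M,E)$ by $(F,h)=(F,h+1)$.

For a closed $\mathfrak{sl}_N$-foam in $S^3$ with a $\mathbb Z/N$-valued shading, put $\langle S,b\rangle=\langle S^\circ\rangle$. This defines negligible combinations of shaded $\mathfrak{sl}_N$-foams in a ball.

### The sign

For a shaded $\mathfrak{sl}_N$-foam $(S,b)$ and $x\in M$, let $A_x\subset E_x$ be the set of elements that reduce mod $N$ to the shading of a region adjacent to $x$. For $a\in A_x$, let the *gap* $g(a)$ be the distance from $a$ to its predecessor in $A_x$. For $p\le q$ in $E_x$ put
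$$d_x(p,q)=\sum_{a\in A_x,\ p<a\le q}t(g(a)),\qquad d_x(q,p)=-d_x(p,q).$$
Then $d_x(p,q)+d_x(q,r)=d_x(p,r)$.

Fix a constructible section $k$ of $E$. For example, $k$ may be locally constant off a surface dual to the class of $E$. Define
$$\varepsilon_k(F)=(-1)^{\int_{\operatorname{int}M}d_x(k(x),\,h^+(x))}.\tag{1}$$

Let $\mathrm{Sl}(M,E,k)$ be spanned by the shaded $\mathfrak{sl}_N$-foams bounded by $\bar W$, with the following relations. Take a ball $B$, a trivialisation of $E|_B$, and foams $S_i$ that agree outside $B$ and for which $\sum a_i(S_i\cap B)$ is negligible. Impose
$$\sum a_i\,\tau_B(S_i)\,S_i=0,\qquad \tau_B(S)=(-1)^{\int_{\operatorname{int}B}d_x(k(x),\,N-1)}.\tag{2}$$
We shall see that one trivialisation per ball suffices. If $k$ is constant on $B$, we can arrange $k=N-1$, and then $\tau_B=1$. So the twist is confined to the locus where $k$ jumps.

Up to a normalisation depending on the erased boundary, the degree of $F$ is the degree of its decorations minus $\int\sum_{i<j}g_ig_j$. Here the $g_i$ are the gaps in one period of $A_x$. The degree therefore depends only on $\bar F$, and all isomorphisms below are graded.

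## 3. Results

**Theorem A.** For all $N,M,W,E,k$, the map $F\mapsto\varepsilon_k(F)\bar F$ is an isomorphism
$$\mathrm{Fo}(M,E)\ \cong\ \mathrm{Sl}(M,E,k).$$

**Theorem B.** The following isomorphisms have the form $F\mapsto\pm\bar F$, with the explicit signs (7) and (8).

1. Suppose the class of $E$ in $H^1(M;\mathbb Z)$ is divisible by $N$, and trivialise $E/N$. Then $\mathrm{Fo}(M,E)$ is isomorphic to the untwisted ($\tau_B=1$) module of $\mathbb Z/N$-shaded $\mathfrak{sl}_N$-foams. For $N=2$ and $\partial M\ne\emptyset$, this is the summand of class $\alpha\bmod2$ of the Bar-Natan skein module [9, 10].
2. Suppose $N$ is odd. There is an evaluation $\langle S\rangle_{\mathfrak{sl}}\in R$ of closed *unshaded* $\mathfrak{sl}_N$-foams whose skein modules satisfy
$$\mathrm{Fo}(M;W)_\alpha\cong\mathrm{Sl}(M;\bar W)_{\alpha\bmod N}$$
for all $M,W,\alpha$. For $N=3$ it is the evaluation of Khovanov and Mackaay–Vaz [11, 12].

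Let $\Sigma$ be a compact connected oriented surface with nonempty boundary, and fix labelled cooriented points on $\partial\Sigma$. Webs with these endpoints, and foams in $\Sigma\times[0,1]$, form a category. It splits into *blocks* according to the class of the web. Call a block *divisible* if its webs have intersection number $0\bmod N$ with every closed curve. In a disc this always holds.

**Theorem C.**

1. For every $N$, signed erasure is a strict 2-functor from planar $\mathfrak{gl}_N$-foams to planar shaded $\mathfrak{sl}_N$-foams, bijective on 2-morphism spaces. It identifies web algebras and web bimodules with their phantom-free counterparts, and hence identifies the 2-categories of these bimodules. For $N=2$ the counterparts are Khovanov's arc algebras and bimodules [13]. In that case, with height $0$ on the far left, the sign of a foam in $D\times[0,1]$ is
$$\varepsilon(F)=(-1)^{\int_{(\operatorname{int}D\times(0,1])\setminus\bar F}\lfloor h^+/2\rfloor}.\tag{3}$$
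2. If $N$ is odd or the block is divisible, signed erasure is an equivalence from a block on $\Sigma$ to the corresponding block of untwisted $\mathfrak{sl}_N$-foams.

**Theorem D.** Let $N=2$, and specialise to $X_1=X_2=0$ over a field of characteristic $\neq2$. A block on $\Sigma$ admits a full linear functor to the Bar-Natan category of $\Sigma$, sending each $W$ to $\bar W$ and dotted identities to nonzero multiples of the corresponding dotted identities, if and only if it is divisible.

For even $N\ge4$, I do not determine whether divisibility is necessary.

## 4. The sign of a closed foam

**Lemma 1.** Let $F\subset S^3$ have integer height $h$, and put $S=\bar F$ and $b=h\bmod N$. Then
$$\langle F\rangle=(-1)^{\int d_x(N-1,\,h^+(x))}\langle S,b\rangle .$$
The identity holds term by term under a bijection between the colourings of $F$ and those of $S^\circ$.

*Proof.* **Step 1: vector heights.** A colouring determines a locally constant function $v:S^3\setminus F\to\mathbb Z^N$ that jumps by the indicator vector $1_I$ across a facet coloured $I$. Normalise it so that its coordinate sum $|v|$ equals $h$. It is then unique up to adding a constant vector of sum zero. Conversely, any $v$ with $|v|=h$ whose jumps are $0/1$ vectors gives a colouring.

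The values adjacent to $x$ form a chain $v^0<\dots<v^r=:v^+(x)$ with $v^r-v^0\in\{0,1\}^N$. Put $\mathbf 1=(1,\dots,1)$ and
$$C_x=\{v^0,\dots,v^r\}+\mathbb Z\mathbf 1 .$$
This is again a chain, and $|\cdot|$ maps it bijectively onto $A_x$. Its consecutive differences are the indicator vectors of the parts of a partition of $\{1,\dots,N\}$.

We have $x\notin F_{ij}$ exactly when $v_i-v_j$ is constant around $x$. This happens exactly when $i$ and $j$ lie in the same part.

**Step 2: the sign is local.** The sets $\{v_j^+\ge n\}$ are compact 3-manifolds whose boundaries partition $F_j$. Since $\chi(S^3)=0$,
$$\int v_j^+=\chi(F_j)/2.\tag{4}$$

Let $i<j$. Around a circle of $F_i\cap F_j\cap F_{ij}$, the pair $(v_i,v_j)$ takes three values. These are $(p,q)$, $(p+1,q+1)$, and a middle value $(p+1,q)$ or $(p,q+1)$. The two possibilities correspond to the two cyclic orders of the sheets around the oriented circle, which define its sign in [7]. We identify orientations with coorientations so that *positive* means middle value $(p+1,q)$. The opposite identification would exchange the two cases.

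On $F_{ij}$, the function $v_j^+$ jumps from $q$ to $q+1$ across a positive circle. It equals $q+1$ on both sides of a negative circle, and it is locally constant elsewhere. So the sets $F_{ij}\cap\{v_j^+\ge n\}$ are compact orientable surfaces, and each positive circle occurs exactly once among their boundary circles. Since $\chi(F_{ij})$ is even,
$$\int_{F_{ij}}v_j^+\equiv\theta_{ij}^+\pmod 2.\tag{5}$$

Combining (4) and (5) gives
$$s(F,c)\equiv\int\rho_x(v^+(x)),\qquad \rho_x(u)=\nu|u|+\sum_{i<j,\ x\notin F_{ij}}u_j .$$
For a part $I$, adding $1_I$ to $u$ increases $\rho_x(u)$ by $\nu|I|+\binom{|I|}2=t(|I|)$. Therefore
$$\rho_x(u')-\rho_x(u)=d_x(|u|,|u'|)\qquad(u,u'\in C_x).\tag{6}$$

**Step 3: changing the lift.** Let $h'$ be the height of $S^\circ$, and put $v'=v+\frac{h'-h}{N}\mathbf 1$. The class of $v$ modulo $\mathbb Z\mathbf 1$ does not jump across phantom facets, so $v'$ is locally constant off $S$.

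The values of $v'$ around $x$ lie in $C_x$, and their sums differ by less than $N$. Its jumps are therefore $0/1$ vectors, so it defines a colouring $c'$ of $S^\circ$. The same construction with the roles reversed is inverse to this one.

The surfaces $F_{ij}$ and the polynomial $P$ depend only on $v$ modulo $\mathbb Z\mathbf 1$, so they are unchanged. By (6),
$$s(F,c)-s(S^\circ,c')\equiv\int d_x(h'^+,h^+).$$
Finally, $h'^+(x)$ is the largest element of $A_x$ not exceeding $N-1$, so $d_x(h'^+,N-1)=0$. ∎

## 5. Existence and connectedness of lifts

A *step function* is a section of $E$ that is locally constant off a cooriented hypersurface, its *wall*, and jumps by 1 across the wall.

A step function on the boundary of a compact manifold extends over the manifold. To see this, write it as $\lfloor u\rfloor$ for a continuous section $u$ of $E\times_{\mathbb Z}\mathbb R$. Extend $u$, which is possible because the fibres are contractible, and put its integer level sets in general position.

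The next construction extends to all $N$ the description in [3] of $\mathfrak{gl}_2$-foams by two transverse surfaces.

**Lemma 2 (extension).** Let $(S,b)$ be a shaded $\mathfrak{sl}_N$-foam in a compact oriented 3-manifold $Y$. Every lift $(W,h)$ of its boundary extends to a lift of $(S,b)$. The same holds for webs in a compact surface.

*Proof.* Let $\ell$ be a step function whose wall is transverse to $S$ and misses the decorations. Define $h_\ell$ by
$$h_\ell\equiv b\pmod N,\qquad 0\le\ell-h_\ell\le N-1 .$$
When $\ell$ jumps from $n-1$ to $n$, the function $h_\ell$ jumps by $N$ in regions shaded $n\bmod N$, and is unchanged in the others.

Near a point of the wall, at most one local region of $S$ is therefore cut in two. This creates a phantom facet, turns a facet point into a seam point, or turns a seam point into a vertex. The adjacent heights are distinct and lie in $[n-N,n]$. Hence $h_\ell$ is the height of a lift of $(S,b)$.

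Since step functions extend, it suffices to find one on $\partial Y$ with wall transverse to $\bar W$ and with $0\le\ell-h\le N-1$. We build it in four steps.

* Near a vertex of $W$ with no phantom edge, let $\ell$ be the largest adjacent height.
* Along a phantom edge between heights $n-N$ and $n$, take the edge as the wall, with values $n-1$ and $n$ on the respective sides. At its endpoints, prolong the wall slightly into the third region.
* Along any other edge, with adjacent heights $n<n'$, the permitted values form the nonempty interval $[n',n+N-1]$. Interpolate between the values at the ends by unit steps within this interval.
* On the rest of each region, extend the integer step function $\ell-h$ arbitrarily, and truncate it to $[0,N-1]$.

For webs in a surface, the same construction applies one dimension lower. ∎

**Lemma 3 (connectedness).** Two lifts $F,F'$ of $(S,b)$ with the same boundary are joined by a finite sequence of lifts of $(S,b)$, in which consecutive terms agree outside a ball.

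*Proof.* Take a handle decomposition $M_0\subset\dots\subset M_r=M$, where $M_j=M_{j-1}\cup H_j$ and $M_0$ is a collar on which $F=F'$. Starting from $F^{(0)}=F$, we construct lifts $F^{(j)}$ that agree with $F'$, heights included, near $M_j$.

Choose a ball $B\subset\operatorname{int}M$ containing $H_j$ in its interior, with $\partial B$ transverse to $F^{(j-1)}$. Since $M_j\setminus\operatorname{int}B\subset M_{j-1}$, there is a regular neighbourhood $U$ of $M_j$ such that $F^{(j-1)}=F'$ near $U\setminus\operatorname{int}B$. Choose $U$ in general position with respect to $\partial B$ and $F'$.

Define $F^{(j)}$ to be $F'$ on $U$ and $F^{(j-1)}$ outside $\operatorname{int}B$. These prescriptions agree on the overlap. They give a lift on the boundary of the remaining 3-manifold $\overline{B\setminus U}$, and Lemma 2 extends it. Then $F^{(j)}$ and $F^{(j-1)}$ agree outside $B$, and $F^{(r)}=F'$. ∎

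## 6. Proof of Theorem A

For a ball $B$ with $E|_B$ trivialised, put
$$\varepsilon_B(F)=(-1)^{\int_{\operatorname{int}B}d_x(N-1,\,h^+(x))}.$$
Note that $\varepsilon_B(S^\circ)=1$.

**Lemma 4.** A combination $\sum a_iF_i$ in $B$ is negligible if and only if $\sum a_i\varepsilon_B(F_i)\bar F_i$ is negligible.

*Proof.* Let $G$ be a foam in the complementary ball. By Lemma 1,
$$\langle F_i\cup G\rangle=\pm\,\varepsilon_B(F_i)\,\langle\bar F_i\cup\bar G,b\rangle,$$
where the first sign is independent of $i$. By Lemma 2, every shaded $\mathfrak{sl}_N$-foam in the complementary ball with the required boundary is some $\bar G$. ∎

The next proposition will be used three times.

**Proposition 5.** Let $\varepsilon$ be a $\pm1$-valued function on the generators of $\mathrm{Fo}(M,E)$. For each ball $B$, choose one or more trivialisations of $E|_B$. Suppose that for each of them there is a sign $\tau_B$, depending only on the shaded $\mathfrak{sl}_N$-foam inside $B$, such that

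$(*)$ for $F$ transverse to $\partial B$, the product $\varepsilon(F)\,\varepsilon_B(F)\,\tau_B(\bar F)$ depends only on $(F,h)$ outside $\operatorname{int}B$.

Then $\Phi(F)=\varepsilon(F)\bar F$ is an isomorphism from $\mathrm{Fo}(M,E)$ to the module of shaded $\mathfrak{sl}_N$-foams with local relations $\sum a_i\tau_B(S_i)S_i=0$, where $\sum a_i(S_i\cap B)$ is negligible.

*Proof.* By $(*)$, $\Phi$ sends a relation $\sum a_iF_i$ supported in $B$ to
$$\pm\sum a_i\varepsilon_B(F_i)\tau_B(\bar F_i)\bar F_i .$$
This is a relation by Lemma 4. So $\Phi$ is well defined.

Define $\Psi(S)=\varepsilon(F)F$, where $F$ is any lift of $S$ bounded by $W$. Such a lift exists by Lemma 2. If two lifts $F,F'$ agree outside $B$, Lemma 4 gives $\varepsilon_B(F)F=\varepsilon_B(F')F'$ in $\mathrm{Fo}(M,E)$. By $(*)$, it follows that $\varepsilon(F)F=\varepsilon(F')F'$. Lemma 3 now shows that $\Psi(S)$ is independent of the lift.

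Consider a relation $\sum a_i\tau_B(S_i)S_i$. Lift each $S_i$ inside $B$ by $(S_i\cap B)^\circ$. These lifts have a common boundary, so Lemma 2 provides a common extension outside $B$. For the resulting foams $F_i$, condition $(*)$ gives
$$\Psi\Big(\sum a_i\tau_B(S_i)S_i\Big)=\pm\sum a_iF_i,$$
which is zero by Lemma 4. Thus $\Psi$ is well defined, and it is inverse to $\Phi$. ∎

The identity $d_x(k,h^+)=d_x(k,N-1)+d_x(N-1,h^+)$ shows that the signs (1) and (2) satisfy $(*)$ for every trivialisation. This proves Theorem A, and shows that one trivialisation per ball suffices. ∎

For closed $M$, the same additivity shows that the relation $(F,h)=(F,h+1)$ becomes
$$(S,b)=(-1)^{\int d_x(k-1,k)}(S,b+1),$$
with $d_x$ computed from $b$. So Theorem A also gives a phantom-free presentation of $\mathrm{Fo}(M;\emptyset)_\alpha$.

## 7. Proof of Theorem B

### Divisible classes

Use only local trivialisations of $E$ compatible with the chosen trivialisation of $E/N$. The local functions
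$$v_j=\Big\lfloor\frac{h+N-j}{N}\Big\rfloor\qquad(1\le j\le N)$$
sum to $h$. Their jumps define a global colouring $c_0$ of $F$.

For $i<j$ we have $v_i-v_j\in\{0,1\}$. Across the compact oriented surface $F_i\cap F_j$, the pair $(v_i,v_j)$ passes from $(p,q)$ to $(p+1,q+1)$, and $p-q$ is locally constant on this surface. Let $Q_{ij}$ be the union of the components on which $p=q$.

The constraint $v_i-v_j\in\{0,1\}$ determines the middle value at each boundary circle. The circle is positive exactly when $p=q$. Put
$$e(F)=\sum_j(j-1+\nu)\frac{\chi(F_j)}2+\sum_{i<j}\chi(Q_{ij})\in\tfrac12\mathbb Z .$$
For closed $F\subset S^3$ we then have $e(F)\equiv s(F,c_0)\pmod2$. Define
$$\delta(F)=e(F)-e(\bar F^\circ),\qquad\varepsilon(F)=(-1)^{\lfloor\delta(F)\rfloor}.\tag{7}$$
The bijection in Lemma 1 matches the colourings $c_0$ of $F$ and $\bar F^\circ$. So for closed foams in $S^3$, the number $\delta(F)$ is an integer congruent mod 2 to $\int d_x(N-1,h^+)$.

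Now let $F,F'\subset M$ agree outside $B$. Close $F\cap B$ and $F'\cap B$ in $S^3$ by the same foam, for instance the mirror image of $F\cap B$. Euler characteristic is additive, so $\delta(F)-\delta(F')$ equals the corresponding difference for the closures. Hence $\varepsilon(F)\varepsilon(F')=\varepsilon_B(F)\varepsilon_B(F')$. This is $(*)$ with $\tau_B=1$, and Proposition 5 applies.

For $N=2$, the foam $S^\circ$ is the surface $S$ cooriented from shading 0 to shading 1. A component of genus $g$ with decoration $f$ evaluates to
$$f(X_1)(X_1-X_2)^{g-1}+f(X_2)(X_2-X_1)^{g-1}.$$
This is the TQFT of $R[X]/((X-X_1)(X-X_2))$ with trace $1\mapsto0$, $X\mapsto1$.

Bar-Natan's relations hold for this evaluation. They reduce every surface in a ball to dotted discs, and the pairing on dotted discs is perfect. So they generate exactly the negligible combinations. If $\partial M\ne\emptyset$, a surface has a shading extending the boundary shading exactly when its class is $\alpha\bmod2$, and that shading is unique. This proves part 1.

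### Odd $N$

Our choice of $\nu$ makes $t(N)$ even. Put $w(x)=d_x(p,p+N)\bmod2$. If $g_1,\dots,g_r$ are the gaps in one period, then
$$w(x)\equiv t(N)-\sum_{i<j}g_ig_j\equiv\sum_{i<j}g_ig_j .$$
There are at most four gaps and their sum is odd. Thus $w$ is the indicator function of the set $L\subset S$ of points with exactly three odd gaps.

The set $L$ is a canonically oriented proper 1-manifold. Indeed, the shading cyclically orders the three regions around a seam, and this orients the seam. At a vertex in $L$ there is one even gap. Exactly two of the four seams there lie in $L$, namely those omitting one of the two regions at the ends of that gap. Merging those two regions joins these two seams into one, with a consistent cyclic order. No seam of $L$ ends at any other vertex.

Define, modulo 2,
$$D_x(p,q)=d_x(p,q)+(q-p)w(x),\qquad \psi(x)=\sum_{p\in E_x/N}D_x(p,h^+(x)).$$
Because $N$ is odd, $D_x$ is $N$-periodic in each argument, so the sum makes sense. Define also
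$$J(F)=\sum_{x\in L\cap\operatorname{int}M}\big(h^+(x)-h^+(x^-)\big),$$
where $x^-$ is a point of $L$ just before $x$. Only finitely many terms are nonzero. Put
$$\varepsilon(F)=(-1)^{J(F)+\int_{\operatorname{int}M}\psi}.\tag{8}$$
Neither $\psi$ nor $J$ changes when a constant is added to $h$. So $\varepsilon$ depends only on $F$.

In a trivialisation, put $\kappa(x)=\sum_{p\in\mathbb Z/N}D_x(p,N-1)$, which depends only on $(S,b)$. Additivity of $D_x$ and oddness of $N$ give
$$\psi\equiv\kappa+d_x(N-1,h^+)+h^+w.\tag{9}$$

For a constructible function $f$ on an oriented circle, $\int f=\sum_x(f(x)-f(x^-))$. On an open arc the same holds after subtracting the terminal value of $f$. Therefore $\int_{\operatorname{int}B}h^+w$ equals the contribution of $B$ to $J$, up to a term determined on $\partial B$. By (9), condition $(*)$ holds with
$$\tau_B=(-1)^{\int_{\operatorname{int}B}\kappa}.$$

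For closed $F\subset S^3$ there are no boundary terms, and (9) with Lemma 1 gives
$$\varepsilon(F)\langle F\rangle=(-1)^{\int\kappa}\langle\bar F,b\rangle.\tag{10}$$
The right side is independent of the lift, and the left side is independent of the shading. Their common value thus depends only on $S=\bar F$. We define it to be $\langle S\rangle_{\mathfrak{sl}}$.

By (10), the relations in Proposition 5 are exactly those that are negligible for $\langle\cdot\rangle_{\mathfrak{sl}}$. If $\partial M\neq\emptyset$, heights and shadings in the given classes are unique. If $M$ is closed, $\Phi$ intertwines $h\mapsto h+1$ with $b\mapsto b+1$, and we pass to the quotients. This proves the isomorphism in part 2.

### The case $N=3$

Here $\nu=1$, and a closed $\mathfrak{sl}_3$-foam $S$ has no vertices. For $S^\circ$ we have $J=0$. Off the seams, $\psi$ is the indicator function of the facets labelled 1, and the seam circles contribute nothing to the integral. Each seam gives two boundary circles of these orientable facets. Hence $\varepsilon(S^\circ)=1$ and $\langle S\rangle_{\mathfrak{sl}}=\langle S^\circ\rangle$.

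Say that a facet $f$ has colour $j(f)=j$ if its subset is $\{j\}$ or the complement of $\{j\}$. Let $\hat f$ be $f$ capped off by discs, and put $\pi_j=\prod_{i\ne j}(X_j-X_i)$. Express each $\chi(F_j)$ and $\chi(F_{ij})$ as a sum of terms $\chi(\hat f)$, minus twice the number of seams in that surface. A facet then contributes $(-\pi_{j(f)})^{-\chi(\hat f)/2}$.

Consider a seam whose facets between shadings $01$, $12$, $20$ have colours $p,q,r$. Its circle is positive exactly when $p<q$, so it contributes
$$(-1)^{p+q+[p<q]}\prod_{i<j}(X_i-X_j)=(X_p-X_q)(X_p-X_r)(X_q-X_r).$$

This state sum is multiplicative. It satisfies neck cutting for $R[X]/\prod_j(X-X_j)$ with trace $1,X\mapsto0$ and $X^2\mapsto-1$. On a theta foam it gives the antisymmetrised decoration divided by $\prod_{i<j}(X_i-X_j)$. These are the rules defining the evaluation of [11, 12], for the appropriate convention on cyclic order. Theorem B is proved. ∎

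## 8. Proof of Theorem C

**Part 1.** Normalise heights to be 0 on the far left and take $k=N-1$, so that there is no twist. Use the sign
$$\varepsilon(F)=(-1)^{\int_{\operatorname{int}D\times(0,1]}d_x(N-1,\,h^+)} .$$
It differs from (1) by a factor depending only on the top web. By Theorem A, it gives isomorphisms on all 2-morphism spaces.

The exponent is additive under vertical composition. Since $\int_{(0,1]}1=0$, it vanishes on identities. For the same reason the common face in a horizontal composition contributes zero, so the exponent is additive there too. We obtain a strict 2-functor. By Lemma 2, every shaded web with the erased boundary data lifts.

A web algebra is $\bigoplus_{a,a'}\operatorname{Hom}(u_a,u_{a'})$ for a family of webs with common boundary. The bimodule of a web $u$ is $\bigoplus_{a,a'}\operatorname{Hom}(u_au,u'_{a'})$, up to the usual grading shifts. Products and actions are given by compositions, so the 2-functor identifies them with their erased versions. It therefore also identifies tensor products and bimodule homomorphisms.

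For $N=2$ we have $t(1)=0$ and $t(2)=1$. So $d_x(1,h^+)$ vanishes on $\bar F$ and equals $\lfloor h^+/2\rfloor$ off $\bar F$, which gives (3). With one web for each crossingless matching, the erased algebra and bimodules are Khovanov's.

Explicitly, choose a lift of each standard basis element of the arc algebra. These lifts form a basis of the web algebra, and the coefficient of $f''$ in $ff'$ is Khovanov's coefficient multiplied by $\varepsilon(f)\varepsilon(f')\varepsilon(f'')$. Up to sign, the cup foams of [1] are such lifts. This recovers the theorem of [1] in the strengthened form of [2, 3].

**Part 2.** Since $\partial\Sigma\neq\emptyset$, the group $H^1(\Sigma\times I,\partial(\Sigma\times I))\cong H_2(\Sigma)$ vanishes with $\mathbb Z$ and with $\mathbb Z/N$ coefficients. All foams between two given webs therefore have the same class. So Theorem B gives isomorphisms of whole morphism spaces, and Lemma 2 gives surjectivity on objects. It remains to make the signs compatible with composition.

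Let $\delta$ be the quantity in (7), or the exponent in (8) taken modulo 2. For $F:W\to W'$ put $\delta_0(F)=\delta(F)-\delta(\mathrm{id}_W)$. This is additive under composition.

Modulo $\mathbb Z$, the value $\delta_0(F)$ depends only on $W$ and $W'$, because the parity of $\chi$ of an oriented surface is determined by its boundary. Choose a base web $W_0$ in each class of webs joined by foams. Let $\beta(W)\in\{0,\frac12\}$ be congruent modulo $\mathbb Z$ to $\delta_0$ of any foam $W_0\to W$. Then
$$F\longmapsto(-1)^{\delta_0(F)+\beta(W)-\beta(W')}\,\bar F$$
has an integer exponent and respects identities and composition. On each morphism space it is $\pm$ the isomorphism of Theorem B. ∎

## 9. Proof of Theorem D

The Bar-Natan category here includes non-orientable surfaces. Divisible blocks admit the functor by Theorem C. In a non-divisible block we find webs $W,W'$ and a dot on $W$ that annihilates $\operatorname{Hom}(W,W')$ but not $\operatorname{Hom}_{BN}(\bar W,\bar W')$. This excludes a full functor of the stated kind.

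**The webs.** Let $C$ be the erasure of a web in the block. Some simple closed curve $\gamma$ meets $C$ in an odd number of points. Band surgeries preserve the class of $C$ mod 2, and surgeries along subarcs of $\gamma$ reduce $C\cap\gamma$ to a single point.

The union of this point and $\Sigma\setminus\gamma$ is path connected. So if $C$ has a closed component and some other component, a band disjoint from $\gamma$ merges the closed component into another one. We may therefore assume that $C$ is either a single closed curve or a union of arcs.

Let $C_1$ be the component meeting $\gamma$. Let $C'$ be the image of $C$ under the square of the Dehn twist along $\gamma$. Both $C$ and $C'$ lift to webs $W,W'$ in the block, by Lemma 2.

The boundary circles of a cobordism from $C$ to $C'$ have the following classes in the free abelian group $H_1(\Sigma)$.

* If $C$ consists of arcs, the circle containing $C_1$ has class $\pm2\gamma\neq0$, and all others have class zero.
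* If $C=C_1$ is closed, the classes are $C_1$ and $C_1\pm2\gamma$. Here $C_1\cdot\gamma=\pm1$.

**The dot acts by zero on foams.** Let $F:W\to W'$. In either case, no signed sum of distinct boundary circles that includes the circle through $C_1$ is zero. Hence the component of $\bar F$ containing $C_1$ is non-orientable, and so one-sided.

Sliding a dot around a coorientation-reversing loop replaces $X$ by $X_1+X_2-X=-X$. Since 2 is invertible, the dot on $C_1$ annihilates $F$.

**The dot acts nontrivially on cobordisms.** Attach 2-handles to $\Sigma\times I$ along the boundary circles, obtaining an oriented 3-manifold $Y$. Every cobordism caps off to a closed surface in $Y$.

By the list above, $H_1(Y)$ is a quotient of a free abelian group by one element. In the closed case, first divide by the primitive class $C_1$. So the torsion of $H_1(Y)$ is cyclic.

It follows that $Y$ contains no two disjoint closed connected surfaces $S_1,S_2$ of odd Euler characteristic. Indeed, the element $z_i$ of order two in $H_1(S_i)$ would reverse orientation, so $z_i\cdot S_j=\delta_{ij}$ mod 2. Then $z_1,z_2$ would generate a subgroup $(\mathbb Z/2)^2$ of $H_1(Y)$.

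Give a connected closed surface with $n$ dots the value
$$\operatorname{tr}\big((2X)^gX^n\big),\qquad g=1-\lceil\chi/2\rceil,$$
where $X^2=0$, $\operatorname{tr}1=0$ and $\operatorname{tr}X=1$. Let $\lambda$ of a cobordism be the product of these values over the components of the capped surface.

The sphere and dot relations clearly hold for $\lambda$. A non-separating compression lowers $g$ by one, so neck cutting holds in that case. In a separating compression, at most one piece has odd Euler characteristic, so $g=g_1+g_2$. Neck cutting then follows from
$$\operatorname{tr}(uu')=\operatorname{tr}(uX)\operatorname{tr}(u')+\operatorname{tr}(u)\operatorname{tr}(u'X).$$
Thus $\lambda$ is a linear functional on $\operatorname{Hom}_{BN}(C,C')$.

The multicurves $C$ and $C'$ are the two smoothings of the single crossing between $\gamma$ and the once-twisted $C$. So they are joined by one saddle. After capping, the component containing $C_1$ has $\chi=1$, and all other components are spheres. With one dot on every component, $\lambda=1$. Hence the dot on $C_1$ acts nontrivially. ∎
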